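\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title[Coloring degenerate graphs of exponential order]{Coloring degenerate graphs of exponential order\\ and bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-degenerate graph can need $d+1$ colors even when it has no triangle. Brada\v{c}, Fox, Steiner, Sudakov and Zhang proved that triangle-free examples have at least $e^{cd}$ vertices for a small constant $c>0$. They asked whether this extends to $K_r$-free graphs, and whether one can go beyond exponential order. We answer both questions at once: for fixed $r$, every $K_r$-free $d$-degenerate graph $G$ on $n$ vertices satisfies
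$$\chi(G)=o(d+\log n).$$
In particular, a $K_r$-free $d$-degenerate graph of chromatic number $\Omega(d)$ has $e^{\omega(d)}$ vertices. It is enough to assume that each left-neighborhood contains few copies of $K_{r-1}$.

It follows that the Ramsey number of a $k$-chromatic graph of bounded clique number is superexponential in $k$. For these graphs, this proves the conjecture of Erd\H{o}s that $K_k$ minimizes the Ramsey number among $k$-chromatic graphs up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors, called its \emph{left-neighbors}. The greedy algorithm colors such a graph with $d+1$ colors, and one would like to know when this can be improved. For the corresponding bound in terms of the maximum degree $\Delta$, excluding any fixed clique suffices. Johansson~\cite{johansson} showed that $o(\Delta)$ colors are then enough, and the optimal order $\Delta/\log\Delta$ was obtained in a recent preprint~\cite{openai}. Degeneracy behaves differently, since Zykov~\cite{zykov} and Tutte~\cite{descartes} found triangle-free $d$-degenerate graphs of chromatic number $d+1$.

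These graphs are very large, and Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} showed that this is unavoidable. They proved that, for a small absolute constant $c>0$, triangle-free $d$-degenerate graphs on $n\le 2^{cd}$ vertices have chromatic number $O(d/\log(d/\log n))$. Their proof repeatedly samples independent sets from a variant of a process of Martinsson~\cite{martinsson} (see also~\cite{MS}).

Two restrictions in this theorem were left as open problems. The first is that only triangles are handled~\cite[Problem~6.3]{BFSSZ}. For $K_4$-free graphs, even a bound of $o(d)$ on the fractional chromatic number was posed as a question~\cite[Problem~6.4]{BFSSZ}. Later fractional results~\cite{ADN,dhawan,DNR} assume large girth, or neighborhoods that are sparse or have small chromatic number. The second restriction is the bound $2^{cd}$ on the order~\cite[Problem~6.1]{BFSSZ}. This is a natural limit of independent sampling. Each of the $O(d)$ samples fails a given vertex with at least constant probability, so a union bound covers only exponentially many vertices, with a small base. In this paper we remove both restrictions.

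\subsection{Main results.}

\paragraph*{\textbf{Coloring degenerate graphs without large cliques.}}
Our main theorem allows any fixed clique and any fixed base of the exponential.

\begin{theorem}\label{thm:main}
For every integer $r\ge 3$ and all $K,\eps>0$ there is $d_0$ such that the following holds. If $d\ge d_0$ and $G$ is a $K_r$-free $d$-degenerate graph on at most $e^{Kd}$ vertices, then $\chi(G)\le\eps d$.
\end{theorem}

Equivalently, $K_r$-free $d$-degenerate graphs on $n$ vertices have chromatic number $o(d+\log n)$ as $d+\log n\to\infty$. Cliques need not be excluded altogether, as long as they are locally rare.

\begin{theorem}\label{thm:sparse}
For every integer $r\ge 3$ and all $K,\eps>0$ there are $\eta>0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $G$ be a graph on at most $e^{Kd}$ vertices, with an ordering in which every left-neighborhood has at most $d$ vertices and contains at most $\eta d^{r-1}$ copies of $K_{r-1}$. Then $\chi(G)\le\eps d$.
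\end{theorem}

Theorem~\ref{thm:main} is the case in which there are no such copies.

\paragraph*{\textbf{The smallest graphs attaining the greedy bound.}}
Let $f_r(d)$ be the minimum order of a $K_r$-free $d$-degenerate graph of chromatic number $d+1$. Problem~6.3 of~\cite{BFSSZ} asks whether $f_r(d)\ge e^{\Omega_r(d)}$. Theorem~\ref{thm:main} immediately gives more.

\begin{corollary}\label{cor:order}
For every fixed $r\ge3$, we have $f_r(d)\ge e^{\omega(d)}$.
\end{corollary}

It is shown in~\cite{BFSSZ} that $f_r(d)\le\exp(O(d^{1+1/(r-2)}\log d))$. Thus there is no $\gamma>0$ for which Theorem~\ref{thm:main} holds for all $r$ with $\exp(d^{1+\gamma})$ in place of $e^{Kd}$. Our results are qualitative. The value of $d_0$ given by the proof is enormous, and for triangle-free graphs of subexponential order the bound of~\cite{BFSSZ} is much better than ours.

\subsection{Applications.}

\paragraph*{\textbf{Ramsey numbers and chromatic number.}}
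Let $R(G)$ denote the two-color Ramsey number of $G$. Erd\H{o}s conjectured that $R(G)\ge c\cdot R(K_k)$ for every graph $G$ with $\chi(G)=k$, where $c>0$ is an absolute constant (see~\cite[Section~2.4.2]{CG}). The authors of~\cite{BFSSZ} pointed out that a large enough base of the exponential in their theorem would settle the triangle-free case. Since $R(K_k)<4^k$, the next result proves the conjecture, with much room to spare, for graphs of bounded clique number.

\begin{corollary}\label{cor:ramsey}
For every $r\ge3$ and $A>1$, if $k$ is sufficiently large, then every $K_r$-free graph $G$ with $\chi(G)=k$ satisfies $R(G)>A^k$.
\end{corollary}

By~\cite[Corollary~1.9]{BFSSZ}, a $k$-chromatic graph with $R(G)<R(K_k)$ either has $e^{\Omega(k)}$ vertices or has a subgraph with $O(k)$ vertices and $\Omega(k^2)$ edges. We show that the second outcome always occurs, and that edges can be replaced by cliques of any fixed size.

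\begin{corollary}\label{cor:structure}
Fix $r\ge2$ and $A>1$, and let $k$ be sufficiently large. Every graph $G$ with $\chi(G)=k$ and $R(G)\le A^k$ has a subgraph on $O_A(k)$ vertices that contains $\Omega_{r,A}(k^r)$ copies of $K_r$.
\end{corollary}

\paragraph*{\textbf{Hereditary classes.}}
In~\cite[Corollary~1.11]{BFSSZ}, the greedy bound is improved for hereditary classes with an average degree bound between $\log^{1+\eps}n$ and $o(n)$. We obtain an improvement down to logarithmic degree.

\begin{corollary}\label{cor:hereditary}
Let $d(n)$ be a nondecreasing function with $d(n)=\Omega(\log n)$ and $d(n)=o(n)$. If the $n$-vertex graphs in a hereditary class have average degree at most $d(n)$ for all $n$, then they have chromatic number $o(d(n))$.
\end{corollary}

\subsection{Outline of the proof.}
Section~\ref{sec:sampling} constructs a random independent set that contains each vertex with probability $\Omega(\beta/d)$, for an arbitrarily large constant $\beta$, and in which two vertices can be strongly correlated only if they share many left-neighbors. We remove most triangles by repeatedly applying induction on $r$ inside random neighborhoods, and then run a version of Martinsson's process. No bound on the order is needed here, so this also answers~\cite[Problem~6.4]{BFSSZ}.

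Section~\ref{sec:reduce} gets past the exponential barrier. We allow ourselves many more than $d$ independent sets, and show that if each vertex lies in enough of them, then they can be converted into a coloring with $\eps d$ colors. The conversion uses hashing in rounds, in the spirit of Linial's color reduction~\cite{linial} and the conflict resolution scheme of Koml\'os and Greenberg~\cite{KG}.

Section~\ref{sec:proof} deals with the vertices that the sampling keeps missing. Locally, these vertices must share many left-neighbors. Since the neighborhood of a vertex has smaller clique number, this lets us set up an induction. Lowering the clique number through shared earlier neighbors is the idea behind the on-line coloring algorithms of Lov\'asz, Saks and Trotter~\cite{LST} and of~\cite[Section~3]{BFSSZ}. To choose these neighbors consistently we use a convexity argument and correlated sampling, the latter going back to Broder~\cite{broder} and Kleinberg and Tardos~\cite{KT}.

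\medskip

\paragraph*{\textbf{Notation and Terminology.}}
Logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. We may and do take $d$ to be an integer. An \emph{ordered graph} is a graph with a linear order on its vertices, and $N_L(v)$ is the set of left-neighbors of $v$. The graph is \emph{$d$-ordered} if $|N_L(v)|\le d$ for all $v$. A $d$-ordered graph is \emph{$(j,\eta)$-sparse} if every vertex is the last vertex of at most $\eta d^{j-1}$ copies of $K_j$. For $\eta<1$, a $(1,\eta)$-sparse graph has no vertices.

The \emph{ancestors} of $v$ are the vertices reachable from $v$ by one or more steps to a left-neighbor. The set $B_\rho(v)$ consists of $v$ and the ancestors reachable in at most $\rho$ steps. We put $\rho^*=\lceil\log d\rceil$ and $B(v)=B_{\rho^*}(v)$. In a $d$-ordered graph,
\begin{equation}\label{eq:ball}
|B(v)|\le (d+1)^{\rho^*}=e^{O(\log^2d)}.
\end{equation}
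All norms are Euclidean. We use the Chernoff bound $\Pr[X\le \E X/2]\le e^{-\E X/8}$ for sums $X$ of independent indicator variables.

\section{Random independent sets with few correlations}\label{sec:sampling}

In this section, each edge of an ordered graph is declared \emph{strong} or \emph{weak}. We write $\co(u,v)$ for the number of vertices that are strong left-neighbors of both $u$ and $v$.

Give each vertex an independent uniformly random \emph{seed} in $[0,1]$, and let there be one further independent \emph{common seed}. A \emph{sampler} is a rule for choosing a vertex set $I$ which decides whether $v\in I$ using only the following data: the ordered graph induced by $v$ and its ancestors (up to isomorphism, with its edge types), the seeds of these vertices, and the common seed. A seed can be split into countably many independent seeds, so a sampler may make any number of random choices at each vertex.

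The \emph{propensity} $p_v$ is the conditional probability that $v\in I$, given all seeds except that of $v$. It depends only on the common seed and the seeds of the ancestors of $v$.

We start with a variant of the process of Martinsson~\cite{martinsson}, with the weights capped as in~\cite{BFSSZ}.

\begin{lemma}\label{lem:trianglefree}
For $0<\alpha<1/2$ there is a sampler which, on every ordered triangle-free graph, outputs an independent set $J$ with the following properties.
\begin{enumerate}[a)]
\item $\Pr[v\in J]\ge\alpha-\alpha^2|N_L(v)|/\log_4\frac1{2\alpha}$ for every vertex $v$.
\item $\Pr[u,v\in J]\le\alpha^2$ whenever $u\ne v$ have no common left-neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
Process the vertices in order. On reaching $v$, set
$$w(v)=\alpha\prod_{u\in N_L(v)}M_u,\qquad\text{where}\qquad M_u=\frac{\mathbf 1[u\notin J]}{1-p_u}.$$
Let $p_v=w(v)$ if $w(v)\le1/2$ and $p_v=0$ otherwise, and add $v$ to $J$ with probability $p_v$. The set $J$ is independent. Each $M_u$ has mean $1$ given the earlier choices, so any product of distinct factors $M_u$ has mean $1$. Hence $\E w(v)=\alpha$, and if $u$ and $v$ have no common left-neighbor, then
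\begin{equation}\label{eq:pair}
\E[p_uw(v)]\le\E[w(u)w(v)]=\alpha^2.
\end{equation}

For b), we may assume that $u$ precedes $v$ and is not adjacent to it. Averaging over the choices from $u$ onwards gives $\Pr[u,v\in J]\le\E[\mathbf 1[u\in J]w(v)]=\E[p_uw(v)]\le\alpha^2$.

For a), let $X=\sum_{u\in N_L(v)}p_u$. As there are no triangles, \eqref{eq:pair} gives $\E[Xw(v)]\le\alpha^2|N_L(v)|$. Since $1/(1-p)\le4^p$ on $[0,1/2]$, we have $w(v)\le\alpha4^X$. Thus $w(v)>1/2$ implies $X>\log_4\frac1{2\alpha}$, and so $p_v\ge w(v)-Xw(v)/\log_4\frac1{2\alpha}$. Now take expectations.
\end{proof}

The next lemma extends this to larger cliques. It will be important that weak edges are respected by the independent set but do not contribute to the correlations.

\begin{lemma}\label{lem:sampler}
For every integer $r\ge2$ and every $\beta\ge1$ there is $C=C(r,\beta)$ such that for all $d\ge C$ there is a sampler with the following property. Let $G$ be a $d$-ordered $(r,1/C)$-sparse graph in which every vertex has at most $d/(10\beta)$ weak left-neighbors. Then the output $I$ is independent, and for all vertices $u,v$, not necessarily distinct,
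$$\E p_v\ge\frac{\beta}{2d}\qquad\text{and}\qquad\E[p_up_v]\le\Big(\frac\beta d\Big)^2\Big(1+C\,\frac{\co(u,v)}d\Big).$$
\end{lemma}

\begin{proof}
It suffices to prove the second inequality for distinct $u,v$, with $\Pr[u,v\in I]$ on the left-hand side. Indeed, given any $u,v$, append two new last vertices $u',v'$ with the same strong and weak left-neighbors as $u$ and $v$, respectively. The hypotheses still hold, $\co(u',v')=\co(u,v)$, and $\Pr[u',v'\in I]=\E[p_up_v]$.

We use induction on $r$. For $r=2$, take $C=2\beta$, select each vertex independently with probability $\beta/d$, and let $I$ consist of the selected vertices with no selected left-neighbor.

Let $r\ge3$. By applying the induction hypothesis with all edges strong, and then discarding each chosen vertex with a suitable probability, we obtain the following.
\begin{itemize}
\item[$(\dagger)$] For every $a\ge1$, every sufficiently large $\Delta$ and every $0\le\pi\le a/\Delta$, some sampler outputs, on each $K_{r-1}$-free $\Delta$-ordered graph, an independent set containing each vertex with probability exactly $\pi$.
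\end{itemize}
Choose an integer $b$ with $\log_4\frac b{2\beta}\ge10\beta$, and let $s=100b^2$. Then choose integers $b=b_s\le b_{s-1}\le\dots\le b_0$, in this order, such that $(\dagger)$ holds with $a=30b_{i+1}$ and $\Delta=10b_i$. Put $C=20b_0^r$.

We construct sets $V_0\supseteq V_1\supseteq\dots\supseteq V_s$. To get $V_0$, select each vertex independently with probability $b_0/d$ and remove the last vertex of every selected $K_r$. Then $G[V_0]$ is $K_r$-free, and
$$\Pr[v\in V_0]\ge\frac{b_0}d\Big(1-\frac{b_0^{r-1}}C\Big)\ge0.95\,\frac{b_0}d.$$

Given $V_i$, let $\Delta=10b_i$ and $\pi_i=b_{i+1}/b_i$. Call $v\in V_i$ \emph{crowded} if it has more than $\Delta$ left-neighbors in $V_i$, and let $V_i'$ be the set of vertices of $V_i$ that are not crowded. Give each $v\in V_i'$ a set of exactly $\Delta$ \emph{options}, consisting of its strong left-neighbors in $V_i$ and dummy elements private to $v$. Mark each vertex of $V_i$ and each dummy independently with probability $1/\Delta$. If exactly one option $x$ of $v$ is marked, then $v$ joins the \emph{cell} of $x$. Thus $v$ joins a cell with probability $\sigma=(1-1/\Delta)^{\Delta-1}\ge1/3$.

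A nonempty cell is a single vertex or lies in a neighborhood in $G[V_0]$, so it is $K_{r-1}$-free. Run the sampler from $(\dagger)$ with $\pi=\pi_i/\sigma$ independently in each cell, and let $V_{i+1}$ be the union of the outputs. The common seed for the cell of $x$ is taken from the seed of $x$, and the random choices for a dummy are taken from the seed of its owner. In this way, each decision uses only the information allowed to a sampler.

Condition on the construction up to $V_i$. Each $v\in V_i'$ lies in $V_{i+1}$ with probability exactly $\pi_i$. If distinct $u,v\in V_i'$ have $h$ common options, then they join two different cells with probability
$$\Big(1-\frac h\Delta\Big)^2\Big(1-\frac1\Delta\Big)^{2\Delta-h-2}\le\sigma^2\Big(1-\frac h\Delta\Big),$$
where we used $(1-1/\Delta)^h\ge1-h/\Delta$. They cannot join the same cell if $h=0$, and adjacent vertices in the same cell cannot both survive. Therefore
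\begin{equation}\label{eq:stage}
\Pr[u,v\in V_{i+1}\mid V_0,\dots,V_i]\le\pi_i^2\Big(1-\frac h{10b_i}\Big)\qquad\text{if $uv\in E(G)$ or $h=0$.}
\end{equation}

So triangles make the normalized degrees decrease, and this cannot go on for many steps. To be precise, fix $v$. A \emph{conflict at $v$} is a pair $(u,x)$ in which $u\in N_L(v)$ and $x$ is a strong left-neighbor of both $u$ and $v$. Put
$$e_i=\frac d{b_i^2}\sum_{u\in N_L(v)}\Pr[u,v\in V_i],\qquad c_i=\frac d{b_i}\Pr[v\in V_i\setminus V_i'],\qquad t_i=\frac d{b_i^3}\sum_{(u,x)}\Pr[v\in V_i',\ u,x\in V_i],$$
where the last sum is over the conflicts at $v$. We have $e_0\le1$. The event that $v$ is crowded contributes at least $10c_i$ to $e_i$ and nothing to $e_{i+1}$. Together with \eqref{eq:stage}, this gives $e_{i+1}\le e_i-10c_i-t_i/10$. Hence
$$\sum_{i<s}c_i\le\frac1{10}\qquad\text{and}\qquad\sum_{i<s}t_i\le10.$$
In particular, $\frac d{b_i}\Pr[v\in V_i']\ge0.95-(c_0+\dots+c_i)\ge0.85$ for all $i<s$.

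Use the common seed to choose $\tau\in\{0,\dots,s-1\}$ uniformly, and form $Y$ by keeping each vertex of $V_\tau'$ independently with probability $b/b_\tau$. Let $Y'$ be the set of $v\in Y$ such that no conflict at $v$ lies in $Y$. Then
$$\Pr[v\in Y']\ge0.85\,\frac bd-\frac{b^3}d\cdot\frac{10}s=0.75\,\frac bd,$$
and \eqref{eq:stage} gives $\Pr[u,v\in Y']\le(b/d)^2$ for every edge $uv$.

In $G[Y']$, no two adjacent vertices have a common strong left-neighbor. In particular, the strong edges form a triangle-free graph. Apply Lemma~\ref{lem:trianglefree} to this graph with $\alpha=\beta/b$ to get a set $J$. Let $I$ consist of the vertices of $J$ with no weak left-neighbor in $J$. Then $I$ is independent in $G$. Part b) of Lemma~\ref{lem:trianglefree} applies to the ends of each weak edge of $G[Y']$, so
$$\Pr[v\in I]\ge\alpha\cdot0.75\,\frac bd-\frac{\alpha^2}{10\beta}\cdot d\Big(\frac bd\Big)^2-\alpha^2\cdot\frac d{10\beta}\Big(\frac bd\Big)^2=0.55\,\frac\beta d.$$

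Finally, let $u\ne v$. The probability that $V_0$ contains $u$, $v$ and a common strong left-neighbor of theirs is at most $(b_0/d)^3\co(u,v)$. If $V_0$ contains $u$ and $v$ but no such neighbor, then \eqref{eq:stage} applies with $h=0$ at every step. By Lemma~\ref{lem:trianglefree}~b), the conditional probability that $u,v\in I$ is then at most $(b/b_0)^2\alpha^2=(\beta/b_0)^2$. Thus $\Pr[u,v\in I]\le(\beta/d)^2+(b_0/d)^3\co(u,v)$, which suffices because $C\ge b_0^3$.
\end{proof}

\section{Reducing the number of colors}\label{sec:reduce}

In the following lemma, one should think of a label as the name of an independent set.

\begin{lemma}\label{lem:reduce}
For all $K,M\ge1$ and $\eps>0$ there is an integer $T$ such that the following holds for all sufficiently large $d$. Let $G$ be a $d$-ordered graph on at most $e^{Kd}$ vertices. Suppose that each vertex $v$ has a set $L(v)$ of $T$ labels, and that
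\begin{enumerate}[a)]
\item adjacent vertices have disjoint sets of labels;
\item there is a family $\cM$ of at most $d$ sets, each of size at most $Md$, such that for every $v$ the set $\bigcup_{u\in B(v)}L(u)$ is contained in a member of $\cM$.
\end{enumerate}
Then $\chi(G)\le\eps d$.
\end{lemma}

\begin{proof}
For $j\ge0$, put
$$k_j=\kappa d/64^j,\qquad D_j=32^j\lceil\kappa^{-1/2}\rceil,\qquad m_j=m_0^{4^j}.$$
We choose $\kappa\in(0,1)$ so small, and then the integer $m_0$ so large, that for all $j\ge0$,
\begin{gather}
D_0\ge50,\qquad1026\,\kappa D_0\le\eps/2,\qquad D_j\ge192\log_2(eM64^j/\kappa),\label{eq:kappa}\\
m_0\ge2^{10},\qquad\kappa\log m_0\ge256(K+2),\qquad m_j\ge e\,64^{j+1}/\kappa.\label{eq:m}
\end{gather}
We first give most vertices a single label, in such a way that few different labels occur locally.

\begin{claim}\label{claim:thin}
If $T$ is a sufficiently large constant, then there are a set $V_0\subseteq V(G)$ and labels $\lambda(u)\in L(u)$ for $u\in V_0$ with the following properties. Every vertex has at most $\eps d/4$ left-neighbors outside $V_0$. For every $v$ and every $X\subseteq B_{\rho^*-1}(v)$ with $|X|\le m_0$, the map $\lambda$ takes at most $\kappa d$ values on $V_0\cap\bigcup_{x\in X}N_L(x)$.
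\end{claim}

\begin{proof}
Let $a=2m_0/\kappa$, and choose $\xi\in(0,1)$ with $2^M\xi^{\kappa/2}\le e^{-(K+1)}$. Choose $a'\ge1$ such that a binomial variable of mean greater than $a'$ is at most $a$ with probability at most $\xi/2$. Put $\Theta=(2/\xi)\log(2a'/\xi)$.

For each label $\ell$, independently choose $\theta_\ell$ with $\log\theta_\ell$ uniform in $[-\Theta,0]$. Each vertex $u$ then \emph{keeps} each $\ell\in L(u)$ independently with probability $\theta_\ell$. Fix an order on the labels. Let $V_0$ be the set of vertices that keep some label, and let $\lambda(u)$ be the first label kept by $u$.

Given the $\theta_\ell$, vertices lie outside $V_0$ independently, each with probability at most $(1-e^{-\Theta})^T$. So the first property fails at a given vertex with probability at most $2^d(1-e^{-\Theta})^{T\eps d/4}$. For large $T$, this is at most $e^{-(K+1)d}$.

Now fix $v$ and $X$, and let $S=\bigcup_{x\in X}N_L(x)$. Then $S\subseteq B(v)$ and $|S|\le m_0d$. Reveal the random choices label by label. Given the past, the number $Z_\ell$ of vertices $u\in S$ with $\lambda(u)=\ell$ is distributed as $\mathrm{Bin}(n_\ell,\theta_\ell)$, where $n_\ell$ is already determined and $\theta_\ell$ is fresh. The probability that $\xi/2\le n_\ell\theta_\ell\le a'$ is at most $\xi/2$. For every other value of $\theta_\ell$, the probability that $1\le Z_\ell\le a$ is at most $\xi/2$. Hence $1\le Z_\ell\le a$ has conditional probability at most $\xi$.

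At most $Md$ labels are available on $S$. Thus the probability that at least $\kappa d/2$ labels satisfy $1\le Z_\ell\le a$ is at most $2^{Md}\xi^{\kappa d/2}\le e^{-(K+1)d}$. Moreover, at most $|S|/a\le\kappa d/2$ labels have $Z_\ell>a$. By \eqref{eq:ball}, there are at most $e^{(K+o(1))d}$ pairs $(v,X)$, and a union bound proves the claim.
\end{proof}

The graph $G-V_0$ can be colored greedily with at most $\eps d/4+1$ colors. We color $V_0$ in rounds $j=0,1,\dots$, using new colors in each round. Let $V_j$ be the part of $V_0$ that is uncolored before round $j$, and let $E_j(u)=\lambda(N_L(u)\cap V_j)$. By a), $\lambda(u)\notin E_j(u)$ for $u\in V_0$. We maintain the following property, which holds for $j=0$ by Claim~\ref{claim:thin}.
\begin{itemize}
\item[$(*_j)$] For every $v\in V(G)$ and every $X\subseteq B_{\rho^*-1-j}(v)$ with $|X|\le m_j$, we have $\big|\bigcup_{x\in X}E_j(x)\big|\le k_j$.
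\end{itemize}
Let $J$ be the least integer with $k_J<1$, and note that $J\le1+\log_{64}d\le\rho^*-1$.

\begin{claim}\label{claim:round}
If $j<J$ and $(*_j)$ holds, then a subset of $V_j$ can be properly colored with at most $513k_jD_j$ colors so that $(*_{j+1})$ holds.
\end{claim}

\begin{proof}
Write $D=D_j$, $q=\lceil512k_j\rceil$ and $k=\lfloor k_{j+1}\rfloor+1$. Since $k_j\ge1$, we have $k_j/64<k\le k_j$.

For each $v$ there is a set $\cL_v$ of at most $k_j$ labels, all occurring on $B(v)$, such that
\begin{equation}\label{eq:core}
|E_j(u)\setminus\cL_v|\le k_j/m_j\qquad\text{for all }u\in B_{\rho^*-1-j}(v).
\end{equation}
To find it, start from the empty set and repeatedly add a set $E_j(u)$ that violates \eqref{eq:core}. By $(*_j)$, this stops after fewer than $m_j$ steps, with at most $k_j$ labels.

Choose independent uniformly random functions $h_1,\dots,h_D$ from the labels to $[q]$. If $u\in V_j$ and $h_i(\lambda(u))\notin h_i(E_j(u))$ for some $i$, give $u$ the color $(i,h_i(\lambda(u)))$ for one such $i$. This partial coloring is proper and uses at most $qD\le513k_jD$ colors.

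Suppose that $(*_{j+1})$ fails at $v$. Then there is a set $Y\subseteq V_j$ of $k$ uncolored vertices with distinct labels, contained in the union of the left-neighborhoods of at most $\min\{m_{j+1},k\}$ vertices of $B_{\rho^*-2-j}(v)$. Put $\cA=\lambda(Y)$. For each of the $kD$ pairs $(u,i)\in Y\times[D]$, there is $\ell\in E_j(u)$ with $h_i(\ell)=h_i(\lambda(u))$. So one of the following events occurs.
\begin{enumerate}[(I)]
\item At least $kD/2$ pairs $(\ell,i)\in\cA\times[D]$ satisfy $h_i(\ell)\in h_i((\cL_v\cup\cA)\setminus\{\ell\})$.
\item At least $kD/2$ pairs $(u,i)\in Y\times[D]$ satisfy $h_i(\lambda(u))\in h_i(E_j(u)\setminus(\cL_v\cup\cA))$.
\end{enumerate}
We show that with high probability neither event occurs for any choice of $v$ and $Y$. There are few events of the first type, and each event of the second type is extremely unlikely.

Event (I) depends only on the pair $(\cL_v,\cA)$. By b) and \eqref{eq:kappa}, the number of such pairs is at most
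$$d\,(eMd/k_j)^{2k_j}\le d\,2^{k_jD/96}.$$
Fix one, and reveal each $h_i$ first on $\cL_v\setminus\cA$ and then on $\cA$, one label at a time. Each value on $\cA$ repeats an earlier value of the same function with conditional probability at most $2k_j/q\le2^{-8}$. Event (I) requires at least $kD/4$ repetitions, so it has probability at most $2^{kD}2^{-2kD}\le2^{-k_jD/64}$. Since $64^j\le d$, we have $k_jD\ge\kappa d/2^j\ge\kappa d^{5/6}$. The total probability of the events (I) is therefore at most $d\,2^{-k_jD/192}=o(1)$.

For (II), fix $v$ and $Y$, and reveal all values of the $h_i$ outside $\cA$. The $kD$ conditions are then independent, and by \eqref{eq:core} each holds with probability at most $1/m_j$. So (II) has probability at most $2^{kD}m_j^{-kD/2}$. To count the pairs $(v,Y)$, observe that
$$\min\{m_{j+1},k\}=O(d/\log^3d).$$
Indeed, if $m_{j+1}>\sqrt d$, then $4^j=\Omega(\log d)$, and so $k\le k_j=O(d/\log^3d)$. By \eqref{eq:ball} and \eqref{eq:m}, the number of pairs is at most
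$$e^{Kd}\cdot e^{o(d)}\cdot(em_{j+1}d/k)^k\le e^{(K+1)d}m_j^{5k}.$$
As $D\ge50$ and $m_j\ge2^{10}$, the total probability of the events (II) is at most $e^{(K+1)d}m_j^{-kD/4}$. This is at most $e^{-d}$, because
$$\frac{kD}4\log m_j\ge\frac14\cdot\frac{\kappa d}{64^{j+1}}\cdot32^j\cdot4^j\log m_0\ge(K+2)d.$$
Hence some choice of $h_1,\dots,h_D$ gives $(*_{j+1})$.
\end{proof}

Applying $(*_J)$ with $X=\{v\}$ shows that $E_J(v)=\emptyset$ for every $v$, so $V_J$ is independent. In total, we have used at most
$$\frac{\eps d}4+2+\sum_{j<J}513k_jD_j\le\frac{\eps d}4+2+1026\,\kappa D_0d\le\eps d$$
colors.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sparse}}\label{sec:proof}

The following structure carries the induction. A \emph{$(j,\delta,\eta)$-representation} of a $d$-ordered graph $G$ consists of a finite set $W$ and vectors $z_v\in\mathbb R^W$ with $\|z_v\|\le1$, for $v\in V(G)$, such that:
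\begin{enumerate}[(R1)]
\item for every $w\in W$, the set $V_w=\{v:z_v(w)\ne0\}$ induces a $(j,\eta)$-sparse graph;
\item for every $v$, each convex combination of $\{z_u:u\in B(v)\}$ has squared norm at least $\delta$.
\end{enumerate}
Informally, $G$ is covered by almost $K_j$-free sets, and nearby vertices tend to lie in many of the same sets.

\begin{proposition}\label{prop:induction}
Let $r\ge3$ and $1\le j\le r$ be integers, and let $K\ge1$ and $\delta,\eps\in(0,1]$. Then there are $\eta>0$ and $d_0$ such that the following holds for $d\ge d_0$. If $G$ is a $d$-ordered $(r,\eta)$-sparse graph on at most $e^{Kd}$ vertices that has a $(j,\delta,\eta)$-representation, then $\chi(G)\le\eps d$.
\end{proposition}

An $(r,\eta)$-sparse graph has an $(r,1,\eta)$-representation, with $|W|=1$ and all $z_v=1$. Thus Proposition~\ref{prop:induction} implies Theorem~\ref{thm:sparse}, and hence Theorem~\ref{thm:main}.

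\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We fix $r$ and $K$ and use induction on $j$. If $j=1$ and $\eta<1$, then all $z_v$ vanish by (R1), so $G$ has no vertices by (R2). Let $j\ge2$, and put
$$c=\delta^8/2,\qquad M=1200(K+1)/c+4.$$
Let $T$ be given by Lemma~\ref{lem:reduce} for $K$, $M$ and $\eps/4$, and let $T'=\max\{2T,32(K+2)/\eps\}$. Choose an integer $N$ with $N\ge10(6/\delta)^8/c$ and $N\ge2^{11}T'/c^2$. Set $\beta=N^3$, let $C=C(r,\beta)$ be given by Lemma~\ref{lem:sampler}, and put
$$\gamma=\frac{c^3}{2^{19}C},\qquad m=\Big\lceil\frac1{4\gamma}\Big\rceil,\qquad g=\Big\lceil\frac{600(K+1)N^2}c\Big\rceil.$$
Finally, let $\eta$ be sufficiently small and $d$ sufficiently large in terms of all these constants, and let $t=\lceil d/N^2\rceil$.

\medskip

\paragraph*{\textbf{Step 1: Splitting into strata.}}
We first divide $G$ into boundedly many parts, within which adjacent vertices nearly agree on which coordinates are relevant.

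\begin{claim}\label{claim:strata}
There are a partition of $V(G)$ into at most $N^2$ sets, called strata, and vectors $\mu_v\in\mathbb R^W$ such that $\delta\le\|\mu_v\|^2\le1$ and $\langle\mu_v,z_v\rangle\ge\|\mu_v\|^2$ for all $v$, and $\|\mu_u-\mu_v\|\le3/\sqrt N$ whenever $u,v$ are adjacent and lie in the same stratum.
\end{claim}

\begin{proof}
For $0\le\rho\le N$, let $\mu_v^\rho$ be the point of least norm in the convex hull of $\{z_u:u\in B_\rho(v)\}$. Every point $y$ of this convex hull satisfies
\begin{equation}\label{eq:projection}
\langle y,\mu_v^\rho\rangle\ge\|\mu_v^\rho\|^2,\qquad\text{and hence}\qquad\|y-\mu_v^\rho\|^2\le\|y\|^2-\|\mu_v^\rho\|^2.
\end{equation}
Since $N\le\rho^*$, the numbers $\|\mu_v^\rho\|^2$ lie in $[\delta,1]$, and they are nonincreasing in $\rho$. So there is $\rho=\rho(v)<N$ with $\|\mu_v^\rho\|^2-\|\mu_v^{\rho+1}\|^2\le1/N$. Put $\mu_v=\mu_v^{\rho(v)}$, and define the strata by the value of the pair $(\rho(v),\lceil N\|\mu_v\|^2\rceil)$. Taking $y=z_v$ in \eqref{eq:projection} gives $\langle\mu_v,z_v\rangle\ge\|\mu_v\|^2$.

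Let $u\in N_L(v)$ lie in the same stratum as $v$, and write $\rho=\rho(v)$. Since $B_\rho(u)\subseteq B_{\rho+1}(v)$, both $\mu_u$ and $\mu_v$ lie in the convex hull that defines $\mu_v^{\rho+1}$. Both have squared norm at most $\|\mu_v^{\rho+1}\|^2+2/N$. By \eqref{eq:projection}, both are within distance $\sqrt{2/N}$ of $\mu_v^{\rho+1}$.
\end{proof}

\paragraph*{\textbf{Step 2: A single trial.}}
Fix a stratum $S$. Take an infinite sequence of independent uniformly random points $(w,x)\in W\times[0,1]$. For $v\in S$, let $w(v)$ be the first coordinate of the first point with $x\le\mu_v(w)^2$. Then $w(v)$ has distribution proportional to $\mu_v^2$, and the Cauchy--Schwarz inequality gives
$$\Pr[v\in V_{w(v)}]=\frac1{\|\mu_v\|^2}\sum_{w:z_v(w)\ne0}\mu_v(w)^2\ge\frac{\langle\mu_v,z_v\rangle^2}{\|\mu_v\|^2}\ge\delta.$$
If $w(u)\ne w(v)$, then the first point accepted by $u$ or $v$ is accepted by only one of them. So for adjacent $u,v\in S$,
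$$\Pr[w(u)\ne w(v)]\le\frac{\sum_w|\mu_u(w)^2-\mu_v(w)^2|}{\sum_w\max\{\mu_u(w)^2,\mu_v(w)^2\}}\le\frac{\|\mu_u-\mu_v\|\,\|\mu_u+\mu_v\|}\delta\le\frac6{\delta\sqrt N}.$$

A \emph{trial} in $S$ is the following experiment. Take eight independent copies $w_1,\dots,w_8$ of this random map. Declare an edge $uv$ of $G[S]$ strong if $w_i(u)=w_i(v)$ for some $i$, and weak otherwise. Let $U$ be the set of $v\in S$ that lie in $V_{w_i(v)}$ for all $i$ and have at most $d/(10\beta)$ weak left-neighbors in $S$. By Markov's inequality and the choice of $N$, every $v\in S$ satisfies
$$\Pr[v\in U]\ge\delta^8-10\beta\,(6/\delta)^8N^{-4}\ge c.$$
Run the sampler of Lemma~\ref{lem:sampler} on $G[U]$. This gives an independent set $I$ and propensities $p_v$, where we set $p_v=0$ for $v\in S\setminus U$.

For $v\in S$, also define $y_v\in\{0,1\}^{S\times[8]}$ by
$$y_v(x,i)=1\quad\text{if and only if}\quad x,v\in U,\ \ x\in N_L(v)\ \text{ and }\ w_i(x)=w_i(v).$$
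Note that $\|y_v\|^2\le8d$. Given a tuple $(v_1,\dots,v_m)\in S^m$, a bar denotes the average over its entries, so that for example $\bar p=\frac1m\sum_ap_{v_a}$. Call the trial \emph{useful} for the tuple if
\begin{equation}\label{eq:useful}
\|\bar y\|^2\ge\frac{c^2d}{32C}\qquad\text{or}\qquad\bar p\ge\frac{c\beta}{8d}.
\end{equation}

\begin{claim}\label{claim:useful}
For each tuple in $S^m$, a trial is useful with probability at least $c/64$.
\end{claim}

\begin{proof}
Let $\phi$ be the fraction of entries that lie in $U$. Since $\E\phi\ge c$, we have $\phi\ge c/2$ with probability at least $c/2$. Condition on maps $w_1,\dots,w_8$ for which this holds. We may assume that the first inequality in \eqref{eq:useful} fails. With $\co$ computed in $G[U]$, we have
$$\frac1{m^2}\sum_{a,b:\ v_a,v_b\in U}\co(v_a,v_b)\le\sum_{x\in S}\Big(\sum_{i=1}^8\bar y(x,i)\Big)^2\le8\|\bar y\|^2\le\frac{\phi^2d}C.$$
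Lemma~\ref{lem:sampler} now gives $\E\bar p\ge\phi\beta/(2d)$ and $\E[\bar p^2]\le2(\phi\beta/d)^2$. By the Paley--Zygmund inequality, with probability at least $1/32$ we have $\bar p\ge\E\bar p/2\ge c\beta/(8d)$.
\end{proof}

The bound in Claim~\ref{claim:useful} does not depend on $N$. This is why $M$ and $T$ could be chosen before $N$.

\medskip

\paragraph*{\textbf{Step 3: Batches of trials.}}
A \emph{batch} in $S$ consists of $t$ independent trials. For $v\in S$, let $P_v$ be the sum of its $t$ propensities. Let $z_v'$ be the concatenation of its $t$ vectors $y_v$, divided by $\sqrt{8dt}$, so that $\|z_v'\|\le1$. Let $Z=\{v\in S:P_v<T'\}$. The batch sorts the vertices of $S$ into three types.
\begin{itemize}
\item It \emph{serves} $v$ if $v\notin Z$.
\item It \emph{passes on} $v$ if $v\in Z$ and every convex combination of $\{z_u':u\in B(v)\cap Z\}$ has squared norm at least $4\gamma$.
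\item It \emph{delays} $v$ otherwise.
\end{itemize}
The vertices that are passed on will be colored by induction.

\begin{claim}\label{claim:passed}
For every outcome of a batch, the set $F$ of vertices that it passes on induces a graph with a $(j-1,\gamma,\sqrt\eta)$-representation.
\end{claim}

\begin{proof}
Consider one trial and a coordinate $(x,i)$. Let $H_{x,i}$ be the set of vertices in $V_{w_i(x)}$ that have $x$ as a left-neighbor. If $y_v(x,i)=1$, then $v\in H_{x,i}$. Call such an entry \emph{exceptional} if $v$ is the last vertex of more than $\sqrt\eta\,d^{j-2}$ copies of $K_{j-1}$ in $G[H_{x,i}]$. Together with $x$, each of these copies forms a $K_j$ in $G[V_{w_i(v)}]$ with first vertex $x$ and last vertex $v$. By (R1), for given $v$ and $i$ there are at most $\sqrt\eta\,d$ exceptional entries in this trial.

Obtain $z_v''$ from $z_v'$ by setting the exceptional entries of all trials to zero. The vectors $z_v''$, for $v\in F$, satisfy (R1) with parameters $j-1$ and $\sqrt\eta$. Also $\|z_v'-z_v''\|^2\le\sqrt\eta\le\gamma$. For $v\in F$, the ball around $v$ in $G[F]$ is contained in $B(v)\cap Z$. So each convex combination of the $z_u''$ over this ball has norm at least $2\sqrt\gamma-\sqrt\gamma$, which gives (R2).
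\end{proof}

Next we show that delays are exponentially unlikely.

\begin{claim}\label{claim:delay}
For every $v\in V(G)$, the probability that a given batch delays some vertex of $B(v)$ is at most $e^{-ct/600}$.
\end{claim}

\begin{proof}
Suppose that $u\in B(v)$ is delayed. Then some probability distribution on $B(u)\cap Z$ gives $z'$ a mean of squared norm less than $4\gamma$. For $m$ independent samples from this distribution, $\E\|\bar z'\|^2<4\gamma+1/m\le8\gamma$. Hence some tuple in $(B(u)\cap Z)^m$ has $\|\bar z'\|^2<8\gamma$ and $\bar P<T'$.

If at least $ct/256$ trials satisfied the first inequality in \eqref{eq:useful} for this tuple, we would have
$$\|\bar z'\|^2\ge\frac1{8dt}\cdot\frac{ct}{256}\cdot\frac{c^2d}{32C}=8\gamma.$$
If at least $ct/256$ trials satisfied the second, we would have
$$\bar P\ge\frac{ct}{256}\cdot\frac{c\beta}{8d}\ge\frac{c^2N}{2^{11}}\ge T'.$$
So fewer than $ct/128$ trials are useful for the tuple. By Claim~\ref{claim:useful} and the Chernoff bound, this has probability at most $e^{-ct/512}$ for any fixed tuple in $S^m$. By \eqref{eq:ball}, there are $e^{O(\log^2d)}$ ways to choose $u\in B(v)$ and a tuple in $B(u)^m$. Since $t=\Omega(d)$, the claim follows.
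\end{proof}

\paragraph*{\textbf{Step 4: The coloring.}}
Run $g$ batches, numbered $1,\dots,g$, in each stratum, all independently. By Claim~\ref{claim:delay}, the probability that at least $g$ of these batches delay a vertex of a given ball $B(v)$ is at most
$$2^{gN^2}e^{-gct/600}\le2^{gN^2}e^{-(K+1)d}.$$
Thus the following holds with high probability.
\begin{itemize}
\item[(A)] For every $v$, fewer than $g$ batches, counted over all strata, delay a vertex of $B(v)$.
\end{itemize}
The \emph{home batch} of $v$ is the first batch in its stratum that does not delay it. If (A) holds, then every vertex has one. Call $v$ \emph{unlucky} if it has a home batch which serves it, but it lies in fewer than $T$ of the independent sets of that batch.

Reveal the maps $w_i$ and the common seeds of all trials. Then go through the vertices in order, revealing the seeds of each vertex in all trials at once. Just before the seeds of $v$ are revealed, all propensities of all vertices of $B(v)$ are known. Hence so are the home batch of $v$ and whether it serves $v$. If it does, then the number of its independent sets containing $v$ is a sum of independent indicator variables with mean $P_v\ge T'\ge2T$. So $v$ is unlucky with conditional probability at most $e^{-T'/8}$, and whether it is unlucky is decided at this step. It follows that a given vertex has at least $\eps d/4$ unlucky left-neighbors with probability at most $2^de^{-T'\eps d/32}\le e^{-(K+1)d}$. Thus the following also holds with high probability.
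\begin{itemize}
\item[(B)] Every vertex has fewer than $\eps d/4$ unlucky left-neighbors.
\end{itemize}

Fix an outcome satisfying (A) and (B). By (B), the unlucky vertices can be colored with at most $\eps d/4+1$ colors. By Claim~\ref{claim:passed} and the induction hypothesis, applied with $\gamma$ and $\eps/(4gN^2)$ in place of $\delta$ and $\eps$, the vertices passed on by any one batch can be colored with at most $\eps d/(4gN^2)$ colors. So at most $\eps d/4$ colors suffice for all vertices that are passed on by their home batch.

Let $G'$ be the graph induced by the remaining vertices. Each $v\in V(G')$ lies in the independent sets of at least $T$ trials of its home batch. Let $L(v)$ be a set of $T$ such trials, regarded as labels. Then adjacent vertices have disjoint sets of labels.

To check condition b) of Lemma~\ref{lem:reduce}, fix $v$. The home batch of a vertex $u\in B(v)$ is either the first batch of its stratum, or immediately follows a batch that delays $u$. By (A), the vertices of $B(v)$ therefore have at most $N^2+g$ different home batches. These contain at most
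$$(N^2+g)t\le(N^2+g)\frac{2d}{N^2}\le Md$$
trials. There are at most $2^{gN^2}\le d$ sets of batches, so b) holds. Lemma~\ref{lem:reduce} gives $\chi(G')\le\eps d/4$, and altogether $\chi(G)\le3\eps d/4+1\le\eps d$.
\end{proof}

\section{Proofs of the Applications}

The deduction of the Ramsey results follows the route suggested in~\cite[Section~6]{BFSSZ}: a small Ramsey number bounds both the order and the degeneracy.

\begin{proof}[Proof of Corollaries~\ref{cor:ramsey} and~\ref{cor:structure}]
Let $\chi(G)=k$ and $R(G)\le A^k$, and put $d=\lceil2k\log_2A\rceil+2$. Then $|V(G)|\le R(G)\le2^{d/2-1}$.

We claim that $G$ is $d$-degenerate. Otherwise it has a subgraph $H$ with $h$ vertices and more than $dh/2$ edges. In a uniformly random two-coloring of the complete graph on $R(G)$ vertices, the expected number of monochromatic copies of $H$ is less than $2R(G)^h2^{-dh/2}\le2^{1-h}\le1$. This contradicts the definition of $R(G)$.

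Since $d=O_A(k)$, there is $\eps=\eps(A)>0$ with $\chi(G)>\eps d$. Apply Theorem~\ref{thm:sparse} with this $\eps$, with $K=1$ and with $r+1$ in place of $r$. For large $k$, it shows that some left-neighborhood, which has at most $d$ vertices, contains more than $\eta d^r$ copies of $K_r$. This proves Corollary~\ref{cor:structure}. In particular $G$ contains a $K_r$, which proves Corollary~\ref{cor:ramsey}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hereditary}]
Since $d(n)=o(n)$, some complete graph $K_r$ with $r\ge3$ is not in the class, so all graphs in the class are $K_r$-free. As $d(n)$ is nondecreasing, its $n$-vertex graphs are $d(n)$-degenerate. Finally, $n\le e^{Kd(n)}$ for some constant $K$ and all large $n$, so Theorem~\ref{thm:main} applies with every $\eps>0$.
\end{proof}

\section{Open problems}

We have shown that $(\log f_r(d))/d$ tends to infinity, but the rate we obtain is extremely slow. A major loss occurs in Lemma~\ref{lem:sampler}, where the case $r-1$ is iterated exponentially many times.

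\begin{problem}
For fixed $r\ge3$, determine the order of growth of $(\log f_r(d))/d$.
\end{problem}

The sampler of Lemma~\ref{lem:trianglefree} can depend on arbitrarily distant ancestors, so our union bounds cannot simply be replaced by the local lemma. In the spirit of~\cite[Problem~6.2]{BFSSZ}, we ask for a local form of Theorem~\ref{thm:main}.

\begin{problem}
Does Theorem~\ref{thm:main} remain true if only the maximum degree, rather than the order, is assumed to be at most $e^{Kd}$?
\end{problem}

Erd\H{o}s's conjecture remains open for graphs of unbounded clique number. By Corollary~\ref{cor:structure}, any sequence of counterexamples must contain subgraphs on $O(k)$ vertices with a positive density of $K_r$, for every fixed $r$.

\begin{problem}
Is there $c>0$ such that $R(G)\ge R(K_k)$ whenever $k$ is large, $\chi(G)=k$ and $G$ has clique number at most $k^c$?
\end{problem}

\end{document}
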